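\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Effective subadditivity]{Effective subadditivity of the Kodaira dimension for irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We make Iitaka's inequality effective over a base $Y$ of maximal Albanese dimension. If $X\to Y$ has general fiber $F$ and $\kappa(F)\geq 0$, then a pluricanonical system whose degree depends only on $\dim F$ defines the Iitaka fibration of $X$, and so has an image of dimension at least $\kappa(Y)+\kappa(F)$. Moreover, after one \'etale base change, $P_m(X)\geq (1-1/m)^{\kappa(Y)}P_m(Y)P_m(F)$ for every $m\geq 2$.
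\end{abstract}
\maketitle

\section{Introduction}
For an algebraic fiber space $f:X\to Y$ of smooth complex projective varieties with general fiber $F$, Iitaka conjectured that
\begin{equation}\label{e-I}\kappa(X)\geq\kappa(Y)+\kappa(F).\end{equation}
Chen and Hacon \cite{CH11} proved this when $Y$ has maximal Albanese dimension, that is, when $Y$ admits a generically finite morphism to an abelian variety (see also \cite{CP17} and \cite{HPS18}). The following is also known:
\begin{enumerate}
\item \eqref{e-I} holds over every base (cf. the recent preprints \cite{OAI-I} and \cite{FX26});
\item $|mK_X|$ defines the Iitaka fibration of $X$ for some $m$ depending only on $\dim X$ (cf. \cite{HM06}, \cite{Takayama06}, \cite{Tsuji06} for varieties of general type, \cite{BZ16} for a bound involving further invariants, and \cite{OAI-U} in general);
\item one can take $m=4$ if $X$ has maximal Albanese dimension (cf. \cite{JLT13}), or if $X$ is of general type with one-dimensional Albanese fibers (cf. \cite{JS15});
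\item if $Y$ and $F$ are of general type, then $P_m(X)\geq(1-o(1))P_m(Y)P_m(F)$ as $m\to\infty$ (cf. \cite{Kawamata07}, and \cite{CJPW}, \cite{ChoiPark} for refinements).
\end{enumerate}

Our main result is that the theorem of Chen and Hacon is realized in a degree that depends on $\dim F$ alone. No invariant of the base enters, not even its dimension.

\begin{theorem}\label{T-main}
For every $d\geq 0$ there is an integer $r=r(d)\geq 2$ with the following property. Let $f:X\to Y$ be an algebraic fiber space such that $Y$ has maximal Albanese dimension, $\dim F\leq d$ and $\kappa(F)\geq 0$. If $m$ is a positive multiple of $r$, then
\begin{enumerate}
\item $|mK_X|$ defines the Iitaka fibration of $X$; in particular
$$\dim\phi_{|mK_X|}(X)\geq\kappa(Y)+\kappa(F);$$
\item $\displaystyle P_m(X)\geq\Big(1-\frac1m\Big)^{\kappa(Y)}\binom{m/r+\kappa(F)}{\kappa(F)}P_m(Y)$.
\end{enumerate}
\end{theorem}

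The first part comes from a statement about arbitrary varieties. It replaces the dimension in the theorem of \cite{OAI-U} by the dimension of the Albanese fibers.

\begin{theorem}\label{T-alb}
Let $X$ be a smooth projective variety with $\kappa(X)\geq 0$ and Albanese morphism $a$. If $\dim X-\dim a(X)\leq d$, then $|mK_X|$ defines the Iitaka fibration for every positive multiple $m$ of $r(d)$.
\end{theorem}

If we allow an \'etale base change, the plurigenera can be compared in every degree.

\begin{theorem}\label{T-prod}
Let $f:X\to Y$ be an algebraic fiber space such that $Y$ has maximal Albanese dimension. There is a connected finite \'etale cover $Y'\to Y$ such that $X'=X\times_YY'$ satisfies
$$P_m(X')\geq\Big(1-\frac1m\Big)^{\kappa(Y)}P_m(Y')\,P_m(F)\qquad\text{for all }m\geq 2.$$
If $Y$ is of general type, one can take $Y'=Y$.
\end{theorem}

When $Y$ is an abelian variety this is due to Lombardi, Popa and Schnell \cite{LPS}. We deduce the general case from their result and from an inequality for Campana's orbifold base, Theorem \ref{t-orb}, whose constant is optimal for every $m$ and every dimension. In Theorem \ref{T-prod} itself a loss exponential in $\kappa(Y)$ is unavoidable (Example \ref{x-plain}), but we do not determine the best constant. Nor does our proof give an explicit value of $r(d)$.

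Theorems \ref{T-main} and \ref{T-alb} use two theorems from preprints of 2026, which are stated in Subsection \ref{s-mmp}. Theorem \ref{T-prod} does not use them.

The proof of Theorem \ref{T-alb} starts from the generic vanishing method of \cite{CH07} and \cite{PP03}. For $X$ of general type this reduces the problem to the Albanese fibers. In general it leads instead to varieties $(F\times B)/\Gamma$, where $B$ is an abelian variety of unbounded dimension and $\Gamma\subset B$ is a finite group of unbounded rank. We treat these by Tsuji's dichotomy between large and small volume, as in \cite{HMX13}. The new observation is that small volume bounds the number of generators of the group, so that $B$ can be exchanged for an abelian variety of bounded dimension. For Theorem \ref{T-prod} we combine Okounkov bodies with Viehweg's fiber products and with the covering trick of Pardini \cite{Pardini05} and Barja \cite{Barja15}.

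\section{Preliminaries}
\subsection{Notation}
All varieties are defined over $\C$. An {\bf algebraic fiber space} is a surjective morphism of smooth projective varieties with connected fibers. We write $P_m(X)=h^0(X,mK_X)$ and $R(X)=\bigoplus_{m\geq0}H^0(X,mK_X)$. Plurigenera are constant in smooth projective families \cite{Siu02}.

For a graded domain $R$ with $R_0=\C$, let $K(R)$ be the field of ratios of homogeneous elements of equal degree. We say that $m>0$ is a {\bf generating degree} for $R$ if $R_m\neq0$ and the ratios of elements of $R_m$ generate $K(R)$. Positive multiples of a generating degree are generating degrees. The system $|mK_X|$ {\bf defines the Iitaka fibration} if $m$ is a generating degree for $R(X)$.

We use multiplier ideals $\J(\cdot)$ as in \cite{Lazarsfeld04}. An {\bf lc center} of a pair is a non-klt center at whose generic point the pair is log canonical.

\subsection{Minimal models}\label{s-mmp}
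These are the two recent theorems that we use.

\begin{theorem}[\cite{OAI-A}, \cite{HJL26}]\label{t-gmm}
Let $X\to Z$ be a morphism of projective varieties with $X$ smooth and $K_X$ pseudo-effective over $Z$. Then $X$ has a good minimal model over $Z$.
\end{theorem}

\begin{theorem}[\cite{OAI-U}]\label{t-unif}
For every $n$ there is an integer $u(n)>0$ such that $|u(n)K_X|$ defines the Iitaka fibration of every smooth projective variety $X$ with $\dim X\leq n$ and $\kappa(X)\geq0$.
\end{theorem}

We also need Kawamata's subadjunction (cf. \cite{Kawamata98} and \cite[8.6.1]{Kollar07}). Let $X$ be projective and klt, let $D\geq0$ be a $\Q$-Cartier $\Q$-divisor, let $N^\nu$ be the normalization of an lc center of $(X,D)$, and let $A$ be an ample $\Q$-divisor. Then
\begin{equation}\label{e-sub}(K_X+D+A)|_{N^\nu}\sim_\Q K_{N^\nu}+\Delta\qquad\text{for some }\Delta\geq0.\end{equation}

\subsection{Vanishing theorems}
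Let $g:V\to W$ be a surjective morphism of projective varieties with $V$ smooth. Let $M$ be a Cartier divisor with $M\sim_\Q\Theta+g^*N$, where $\Theta\geq0$ and $N$ is an ample $\Q$-divisor. By Koll\'ar's vanishing theorem \cite[\S10]{Kollar95},
\begin{equation}\label{e-kol}H^i\big(W,g_*(\OO_V(K_V+M)\otimes\J(\Theta))\big)=0\qquad\forall i>0.\end{equation}
If $\Theta$ has simple normal crossings (snc) support and coefficients at most $1$, then by the theorem of Ambro and Fujino \cite[6.3]{Fujino11},
\begin{equation}\label{e-af}H^i\big(W,g_*\OO_V(K_V+M)\big)=0\qquad\forall i>0.\end{equation}

\subsection{Sheaves on abelian varieties}
A coherent sheaf $\G$ on an abelian variety $A$ is $\mathrm{IT}_0$ if $H^i(A,\G\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\mathrm{Pic}^0(A)$. In this case, by \cite[2.13]{PP03}, the map
\begin{equation}\label{e-cgg}\bigoplus_{\alpha\in O}H^0(A,\G\otimes\alpha)\otimes\alpha^{-1}\to\G\end{equation}
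is surjective for every nonempty open set $O\subset\mathrm{Pic}^0(A)$. The next lemma is a familiar consequence (cf. \cite{CH07}).

\begin{lemma}\label{l-three}
Let $g:X\to A$ be a morphism from a projective variety, and let $L$ be a line bundle such that $g_*L$ and $g_*L^2$ are $\mathrm{IT}_0$. Let $U\subset A$ be open and let $x,y\in g^{-1}(U)$. Suppose that $L$ has sections $s,s'$ over $g^{-1}(U)$ such that $s$ vanishes at neither point, while $s'(x)=0$ and $s'(y)\neq0$. Then some global section of $L^3$ vanishes at $x$ and not at $y$.
\end{lemma}
\begin{proof}
Let $O_x$ be the set of $\alpha$ such that $L\otimes g^*\alpha$ has a section not vanishing at $x$, and define $O_y$ in the same way. These sets are nonempty by \eqref{e-cgg}. They are open because $h^0(L\otimes g^*\alpha)$ is constant.

Every $\beta\in\mathrm{Pic}^0(A)$ is a product of two elements of $O_x$, so $L^2\otimes g^*\beta$ has a section not vanishing at $x$. Therefore the kernel $\mathcal K$ of the surjection $g_*L^2\to L^2|_x$ is $\mathrm{IT}_0$. The section $ss'$ of $\mathcal K|_U$ does not vanish at $y$. By \eqref{e-cgg}, there are an $\alpha$ with $\alpha^{-1}\in O_y$ and a global section of $\mathcal K\otimes\alpha$ not vanishing at $y$. We multiply it by a section of $L\otimes g^*\alpha^{-1}$ not vanishing at $y$.
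\end{proof}

\begin{theorem}[{\cite[Theorems B and D]{LPS}}]\label{t-lps}
Let $a:X\to A$ be a morphism from a smooth projective variety to an abelian variety.
\begin{enumerate}
\item There is an isogeny $A'\to A$ such that the pullback of $a_*\omega_X^m$ is globally generated for all $m\geq1$.
\item Suppose that $a$ is the Albanese morphism and that $X\to Z$ is a smooth model of the Iitaka fibration, inducing $\psi:A\to\mathrm{Alb}(Z)$. For $m\geq2$, the sheaf $a_*\omega_X^m$ is a finite direct sum of sheaves $\alpha_i\otimes\psi^*\G_i$, where $\alpha_i$ is a torsion line bundle and $\G_i$ is $\mathrm{IT}_0$.
\end{enumerate}
\end{theorem}

\section{Invariant pluricanonical forms}
\subsection{Quotients by translations}
Suppose that a finite subgroup $\Gamma$ of an abelian variety $B$ acts on a smooth projective variety $F$. Then $\Gamma$ acts freely on $F\times B$ and fixes the volume form of $B$. Thus the quotient is smooth, and
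\begin{equation}\label{e-ring}R\big((F\times B)/\Gamma\big)=R(F)^\Gamma.\end{equation}

\begin{lemma}\label{l-str}
Let $V\to Z$ be an algebraic fiber space whose general fiber $\Phi$ has $\kappa(\Phi)=0$. Let $a:V\to B$ be a morphism to an abelian variety such that $a(\Phi)=B$. Then $V$ is birational to a quotient $(F\times B)/\Gamma$ as above.
\end{lemma}
\begin{proof}
Let $V'$ be a good minimal model of $V$ over $Z$. It has rational singularities, so $a$ is a morphism on $V'$. The generic fiber $V'_\eta$ is a terminal variety over $K=\C(Z)$ with torsion canonical class. It is not geometrically uniruled, and so $\mathcal A=\mathrm{Aut}^0(V'_\eta)$ is an abelian variety over $K$. By rigidity there is a homomorphism $\tau:\mathcal A\to B_K$ with $a(\gamma v)=\tau(\gamma)+a(v)$.

By \cite[8.3]{Kawamata85}, the Albanese morphism of $V'_{\bar\eta}$ becomes a product after base change by an isogeny. Constant vector fields on the Albanese variety lift to this product. Averaging over the covering group, we see that they lift to $V'_{\bar\eta}$. As the Albanese variety maps onto $B_{\bar K}$, it follows that $\tau$ is surjective. By Poincar\'e reducibility, there is a homomorphism $\sigma:B_K\to\mathcal A$ such that $\tau\sigma$ is multiplication by some $n>0$.

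Spreading out, we obtain an action of $B$ on the part $V^\circ$ of $V'$ over a dense open subset of $Z$, with $a(b\cdot v)=nb+a(v)$. Let $P=V^\circ\cap a^{-1}(0)$. The action map $P\times B\to V^\circ$ is the base change of multiplication by $n$, so $V^\circ=(P\times B)/B[n]$. In particular $P$ is normal and $B[n]$ permutes its components transitively. We take for $\Gamma$ the stabilizer of one component, and for $F$ a $\Gamma$-equivariant smooth projective model of that component.
\end{proof}

The rest of this section proves the following.

\begin{theorem}\label{t-eq}
For every $d$ there is an integer $q(d)\geq2$ with the following property. If a finite abelian group $\Gamma$ acts on a smooth projective variety $F$ with $\dim F\leq d$ and $\kappa(F)\geq0$, then $q(d)$ is a generating degree for $R(F)^\Gamma$.
\end{theorem}

\begin{lemma}\label{l-gen}
In the situation of Theorem \ref{t-eq}, suppose that the image of $\Gamma$ in the automorphism group of $K(R(F))$ is generated by $\rho$ elements. Then $u(d+\rho+1)$ is a generating degree for $R(F)^\Gamma$.
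\end{lemma}
\begin{proof}
A graded automorphism of $R(F)$ that is trivial on $K(R(F))$ acts on each nonzero graded piece by a scalar. These scalars define a character of the subgroup of $\Z$ generated by the degrees that occur. Hence a finite group of such automorphisms is cyclic. It follows that some subgroup $\Gamma_1\subset\Gamma$ with $\rho+1$ generators has the same image in $\mathrm{Aut}(R(F))$ as $\Gamma$. Embed $\Gamma_1$ in a product $B$ of $\rho+1$ elliptic curves, and apply Theorem \ref{t-unif} and \eqref{e-ring} to $(F\times B)/\Gamma_1$.
\end{proof}

\subsection{Log canonical centers}
We use the method of Angehrn--Siu and Tsuji in the following standard form (cf. \cite[\S6]{Kollar97}, \cite[\S5]{Takayama06} and \cite[2.3.5]{HMX13}). Singularities of pairs are considered only on the smooth locus of $W$.

\begin{lemma}\label{l-cut}
Given $e\geq1$ and $c>0$, there is a constant $C(e,c)$ with the following property. Let $H$ be an ample $\Q$-divisor on a normal projective variety $W$ of dimension $e$, and let $x\neq y$ be smooth points. Assume that
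$$(1+t)^k\,H^k\cdot V\geq c^k$$
whenever $0\leq D\sim_\Q tH$ and $V$ is an lc center of $(W,D)$ of dimension $k>0$ containing $x$ or $y$. Then, after possibly interchanging $x$ and $y$, there is a divisor $0\leq D\sim_\Q tH$ with
$$t\leq C(e,c)\big(1+(H^e)^{-1/e}\big)$$
whose non-klt locus contains $y$ and has $x$ as an isolated point.
\end{lemma}
\begin{proof}
We recall the construction in order to track the constant. There is a $D$ with multiplicity at least $e$ at both points and $t\leq 2e(H^e)^{-1/e}+1$. Rescale it so that the pair is klt at neither point and log canonical at one of them, say $x$.

Suppose that the pair is log canonical at both points and that some lc center contains exactly one of them. Call that point $y$, and add a small divisor that contains the center and avoids $x$. Thus we may assume that either the pair is not log canonical at $y$, or $x$ and $y$ have the same minimal lc center. The first condition survives the operations below, so in that case we work only at $x$. In the second case we work at both points.

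After tie-breaking, the minimal lc center $V$ through $x$ is the whole non-klt locus near the points in question. Suppose that $k=\dim V>0$. If $t'^kH^k\cdot V>2k^k$, the cutting lemma (cf. \cite[6.7--6.9]{Kollar97}) gives $0\leq D'\sim_\Q t'H$ and $0<\eta\ll1$ such that $(1-\eta)D+D'$ is not klt at these points, and has non-klt locus strictly contained in $V$ near them. We decrease the coefficient of $D'$ until the pair is log canonical at one of the points, and repeat. By hypothesis, each step can be made so as to multiply $1+t$ by at most $2+3e/c$. There are fewer than $e$ steps.
\end{proof}

\subsection{Proof of Theorem \ref{t-eq}}
We use induction on $d$, starting from $q(0)=2$. Put $q'=q(d-1)$ and $e=\kappa(F)$. If $e=0$, then Lemma \ref{l-gen} applies with $\rho=0$. So assume that $e>0$. The constants $C_i$ below depend only on $d$.

Let $Z=\mathrm{Proj}\,R(F)$ and let $G$ be the image of $\Gamma$ in $\mathrm{Aut}(Z)$. Let $W=Z/G=\mathrm{Proj}\,R(F)^\Gamma$, with its natural ample $\Q$-divisor $H$, and let $H_Z$ be the pullback of $H$ to $Z$. Put $v=H^e$, so that $H_Z^e=|G|v$.

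Let $F_{\min}$ be a good minimal model of $F$. Its canonical class is the pullback of $H_Z$. By \cite[0.2]{Ambro05},
\begin{equation}\label{e-amb}H_Z\sim_\Q K_Z+\Delta_Z\qquad\text{for some }\Delta_Z\geq0.\end{equation}
After an equivariant birational modification of $F$, we may assume that $F\to F_{\min}$ is a morphism and that the induced morphism $g:F\to W$ satisfies
$$K_F\sim_\Q g^*H+E,$$
where $E\geq0$ has snc support. Choose a smooth dense open set $W^\circ\subset W$ over which $Z\to W$ is \'etale, $g$ is smooth, $E$ is relatively snc, and $F\to F_{\min}$ is an isomorphism at the generic points of all fibers. For $x\in W^\circ$, the fiber $F_x$ is a disjoint union of $|G|$ varieties of Kodaira dimension zero.

\medskip\noindent{\bf Step 1.} {\it If $0\leq D\sim_\Q tH$ and $V$ is an lc center of $(W,D)$ of dimension $k>0$ through a very general point $x$, then $(q'(1+t))^kH^k\cdot V\geq1$.}

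Let $N$ be a component of $g^{-1}(V)$ meeting $F_x$. It dominates $V$ and contains a component of $F_x$. Let $\Gamma_N\subset\Gamma$ be its stabilizer and let $\tilde N$ be an equivariant resolution.

Since $N$ contains a very general point of $F$, it is a general member of a family whose total space is generically finite and dominant over $F$. The ramification formula shows that, on a suitable model, $K_{\tilde N}-K_F|_{\tilde N}$ is effective. As $N\not\subset\operatorname{Supp}E$, the divisor $K_{\tilde N}-g^*H|_{\tilde N}$ is $\Q$-linearly equivalent to an effective divisor. On the other hand, the components of a general fiber of $\tilde N\to V$ have Kodaira dimension zero. Hence $K(R(\tilde N))$ is the function field of the image of $N$ in $Z$, and its $\Gamma_N$-fixed field is $\C(V)$.

We have $\dim N<d$. By induction, $\Lambda=H^0(\tilde N,q'K_{\tilde N})^{\Gamma_N}$ defines a birational map on $V$. Let $\tilde V\to V$ be a resolution on which this map is given by a free divisor $M$. Then $M^k\geq1$. We may assume that $h:\tilde N\to\tilde V$ is a morphism, so that the moving part of $\Lambda$ is $h^*M$.

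The image of $N$ in $F_{\min}$ is birational to $N$. It is an lc center for the pullback of $D$, because $F_{\min}\to W$ is smooth at its generic point. Let $N^\nu$ be its normalization and let $A$ be an ample $\Q$-divisor on $F_{\min}$. By \eqref{e-sub},
$$((1+t)K_{F_{\min}}+A)|_{N^\nu}\sim_\Q K_{N^\nu}+\Delta,\qquad\Delta\geq0.$$
For $j$ sufficiently divisible, regard the monomials of degree $j$ in $\Lambda$ as sections of $jq'K_{N^\nu}$, multiply them by the equation of $jq'\Delta$, and pull back to $\tilde N$. This gives a subsystem of $|jq'((1+t)h^*H+A|_{\tilde N})|$ with moving part $jh^*M$. Letting $A$ tend to zero, we find that $h^*(q'(1+t)H|_{\tilde V}-M)$ is pseudo-effective. Hence so is $q'(1+t)H|_{\tilde V}-M$. Since $H|_{\tilde V}$ and $M$ are nef, comparing volumes gives $(q'(1+t))^kH^k\cdot V\geq M^k\geq1$.

\medskip\noindent{\bf Step 2.} {\it The ring $R(F)^\Gamma$ has a generating degree $m\leq C_1(1+v^{-1/e})$.}

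Put $b=u(d+1)$, and let $m$ be the smallest multiple of $b$ with
$$m-1>C(e,1/q')(1+v^{-1/e}).$$
Let $x\neq y$ be two points of $W^\circ$, each of them very general. By Step 1 we may apply Lemma \ref{l-cut}. We obtain $D\sim_\Q tH$ with $t<m-1$ such that, possibly after interchanging the points, $x$ is isolated in the zero locus of $\J(D)$ and $y$ lies in this locus. Set
\begin{align*}
\G_0&=g_*\big(\omega_F^m\otimes\J((m-1)E)\big),\\
\G&=g_*\big(\omega_F^m\otimes\J((m-1)E+g^*D)\big).
\end{align*}
By \eqref{e-kol} we have $H^1(W,\G)=0$. Over $W^\circ$ we have $\G=\J(D)\cdot\G_0$, as one sees by pulling back a log resolution of $D$.

On each component of $F_x$, a nonzero $m$-canonical form has divisor equal to the restriction of $mE$, because that component has Kodaira dimension zero. So the fiber of $\G_0$ at $x$ is $H^0(F_x,mK_{F_x})$. By lifting sections of $\G_0/\G$ supported at $x$, we see that every element of this space extends to a section of $mK_F$ that vanishes on $F_y$.

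The stabilizer of a component $\Phi$ of $F_x$ is $\Gamma_0=\ker(\Gamma\to G)$. By Lemma \ref{l-gen} with $\rho=0$, we have $H^0(\Phi,mK_\Phi)^{\Gamma_0}\neq0$. Thus $H^0(F_x,mK_{F_x})$ contains a nonzero $\Gamma$-invariant element. Extend it as above and average over $\Gamma$. The identification $\omega_F|_{F_x}\cong\omega_{F_x}$ is equivariant, since $\Gamma$ acts trivially on $W$. We therefore obtain an invariant section that vanishes on $F_y$ and not on $F_x$. Hence $H^0(F,mK_F)^\Gamma$ defines a birational map on $W$.

\medskip\noindent{\bf Step 3.} {\it If $v<1$, then $G$ is generated by a number of elements bounded in terms of $d$.}

For $m$ as in Step 2 we now have $m^ev\leq C_2$. Let $\tilde Z\to Z$ be a $G$-equivariant resolution on which $H^0(F,mK_F)^\Gamma$ defines a morphism, and let $L$ be the pullback of a hyperplane. Then $L$ is free and big, and $mH_Z|_{\tilde Z}-L$ is $\Q$-linearly equivalent to an effective divisor. Let $T\subset\tilde Z$ be the intersection of the pullbacks of $e-1$ general hyperplanes. It is a smooth connected curve on which $G$ acts faithfully, and
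$$2g(T)-2=(K_{\tilde Z}+(e-1)L)\cdot L^{e-1}.$$

Let $\mu:\tilde Z\to Z'$ be the birational contraction defined by $L$, so that $L=\mu^*L'$ with $L'$ ample and free. By \eqref{e-kol} and Castelnuovo--Mumford regularity, $\mu_*\omega_{\tilde Z}\otimes\OO_{Z'}((e+1)L')$ is globally generated. So the base locus of $|K_{\tilde Z}+(e+1)L|$ maps to a subset of codimension at least $2$ in $Z'$, and it does not meet $T$. Let $P$ be the moving part of this system on a resolution of its base locus. Then
\begin{align*}
2g(T)-2&\leq P\cdot L^{e-1}\leq(P+L)^e\leq\vol(K_{\tilde Z}+(e+2)L)\\
&\leq(1+(e+2)m)^e\,H_Z^e\leq C_3|G|.
\end{align*}
For the fourth inequality, push sections forward to $Z$ and use \eqref{e-amb}.

Suppose that $T/G$ has genus $\gamma$ and that $T\to T/G$ has $s$ branch points. The Hurwitz formula gives $2\gamma-2+s/2\leq C_3$. The group $G$ is a quotient of the fundamental group of the complement of the branch points. It is therefore generated by $2\gamma+s\leq2C_3+4$ elements.

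\medskip
If $v\geq1$, Step 2 provides a generating degree bounded in terms of $d$. If $v<1$, Step 3 and Lemma \ref{l-gen} do so. We let $q(d)\geq2$ be a common multiple of the finitely many degrees that can arise. \qed

\section{Plurigenera and the orbifold base}
\subsection{Okounkov bodies}
Let $Y$ be smooth and projective of dimension $k\geq1$, with local coordinates $z_1,\dots,z_k$ at a point $y$. Order $\Z^k$ first by total degree and then lexicographically. Let $\nu$ be the valuation of $\C(Y)$ that sends a power series in $z$ to its smallest exponent. For a big $\Q$-divisor $N$, let $\Sigma(N)\subset\mathbb R^k$ be the closure of $\{\nu(D)\mid 0\leq D\sim_\Q N\}$. Up to a unimodular transformation, this is an Okounkov body on the blow up of $y$. So it is convex and has Euclidean volume $\vol(N)/k!$ (cf. \cite{LM09}).

\begin{lemma}\label{l-lat}
Let $g:V\to Y$ be an algebraic fiber space, and let $M\sim_\Q\Theta+g^*N$ be a Cartier divisor with $\Theta\geq0$ and $N$ ample. Let $\rho$ be the rank of $\G=g_*(\OO_V(K_V+M)\otimes\J(\Theta))$. If $y$ is general, then
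$$h^0(Y,\G)\geq\rho\cdot\#\big(\Z^k\cap\operatorname{int}\Sigma(N)\big).$$
\end{lemma}
\begin{proof}
After passing to a log resolution and subtracting the integral part of $\Theta$, we may assume that $\Theta$ has snc support and $\lfloor\Theta\rfloor=0$. Over a neighborhood of $y$, the morphism $g$ is smooth, $\Theta$ is relatively snc, and $\G$ is free and commutes with base change.

Using a frame of $\G\otimes\omega_Y^{-1}$, write a section of $\G$ as a vector of functions times $dz/z=\bigwedge_i dz_i/z_i$. A nonzero section then has a smallest exponent in $\Z^k$ and a leading coefficient in $\C^\rho$. It suffices to show that every $u\in\Z^k\cap\operatorname{int}\Sigma(N)$ occurs as a smallest exponent, with every nonzero leading coefficient.

Choose effective divisors $D_0,\dots,D_k\sim_\Q N$ such that $u$ is in the interior of the simplex with vertices $\nu(D_j)$. Let $\pi:\tilde Y\to Y$ be a log resolution of the $D_j$ and of the divisors of the $z_i$. Choose an effective exceptional $\Q$-divisor $E$ with $\pi^*N-E$ ample. The center of $\nu$ on $\tilde Y$ is a closed point $p$. Near $p$, each $z_i$ is a unit times a monomial in the equations $w_l$ of the components of our snc divisor through $p$. So the $\nu(w_l)$ generate $\Z^k$. It follows that there are exactly $k$ of them, that they form a basis, and that $dw/w$ is a unit times $dz/z$.

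For small rational $\epsilon>0$, there is a rational convex combination $D'$ of the $D_j$ such that $D=(1-\epsilon)\pi^*D'+\epsilon E$ has $\nu(D)=u$. The divisor $\pi^*N-D$ is ample. Let $a_l$ be the coefficient of $\{w_l=0\}$ in $D$. The $a_l$ are integers, since $u=\sum a_l\nu(w_l)$. They are positive, since our simplex lies in the cone spanned by the $\nu(w_l)$.

Let $\tilde V$ be a resolution of the main component of $V\times_Y\tilde Y$, with maps $\mu:\tilde V\to V$ and $\tilde g:\tilde V\to\tilde Y$, such that $\Theta'=\mu^*\Theta+\tilde g^*D$ has snc support. We choose it to be an isomorphism over a neighborhood of $p$. Let $S$ be the reduced sum of the components of $\tilde g^*D$ that meet the fiber $\tilde V_p$, and put
$$L=K_{\tilde V}+\mu^*M-\lfloor\Theta'\rfloor+S\sim_\Q K_{\tilde V}+\{\Theta'\}+S+\tilde g^*(\pi^*N-D).$$
Since the $a_l$ are positive integers, $S\leq\lfloor\Theta'\rfloor$ and the coefficients of $\{\Theta'\}+S$ are at most $1$.

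The fiber $\tilde V_p$ is a union of strata of $S$. So on its blow up, the exceptional divisor has coefficient $1$ in the crepant pullback of $\{\Theta'\}+S$. Subtracting this divisor and applying \eqref{e-af}, we obtain
$$H^1\big(\tilde Y,\tilde g_*(\OO_{\tilde V}(L)\otimes\mathcal I_{\tilde V_p})\big)=0.$$
Hence $\tilde g_*\OO_{\tilde V}(L)$ is generated at $p$ by its global sections. Near $p$, this sheaf consists of the vectors of regular functions times $w^a\,dw/w$. Its global sections are sections of $\G$, because $L\leq K_{\tilde V}+\mu^*M$. Since $\nu(w^a)=u$, the lemma follows.
\end{proof}

\begin{lemma}\label{l-fat}
Suppose that $Y$ has maximal Albanese dimension, that $N$ is big, and that $0<\delta<1$. There is a connected \'etale cover $Y'\to Y$ such that, at a general point of $Y'$, the body $\Sigma$ of the pullback of $N$ satisfies
$$(1-\delta)^k|\Sigma|\leq\#(\Z^k\cap\operatorname{int}\Sigma)\leq\#(\Z^k\cap\Sigma)\leq(1+\delta)^k|\Sigma|,$$
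where $|\Sigma|$ is its Euclidean volume.
\end{lemma}
\begin{proof}
Let $a:Y\to A$ be generically finite and let $H$ be a symmetric very ample divisor on $A$. Choose a rational $c>0$ such that $N-c\,a^*H$ is big. Let $a':Y'\to A$ be a component of the base change of $a$ by multiplication by $n$. The pullback of $N$ is $\Q$-linearly equivalent to $cn^2a'^*H$ plus an effective divisor.

At a general point $a'$ is an immersion, so $|a'^*H|$ has members whose valuations are $0$ and the $k$ unit vectors. Thus $\Sigma$ contains $cn^2$ times the standard simplex. For $n\gg0$, the cube $Q=[0,1]^k$ is contained in $\delta\Sigma$. The cubes $u+Q$ with $u\in\Z^k\cap\Sigma$ then lie in $(1+\delta)\Sigma$. The cubes $u-Q$ with $u\in\Z^k\cap\operatorname{int}\Sigma$ cover the interior of $(1-\delta)\Sigma$. This gives the inequalities.
\end{proof}

\begin{corollary}\label{c-vol}
Let $g$, $M$, $\Theta$ and $\rho$ be as in Lemma \ref{l-lat}, but assume only that $N$ is big. If $Y$ has maximal Albanese dimension, then
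$$h^0(V,K_V+M)\geq\rho\vol(N)/k!.$$
\end{corollary}
\begin{proof}
Suppose first that $N$ is ample. By \eqref{e-kol}, $h^0(\G)=\chi(\G)$, and the same holds on every \'etale cover of $Y$. So passing to a cover multiplies both $h^0(\G)$ and $\vol(N)$ by its degree. Now apply Lemmas \ref{l-lat} and \ref{l-fat} and let $\delta\to0$.

In general, take a Fujita approximation \cite[11.4.4]{Lazarsfeld04} of $N$ on a smooth birational model of $Y$. Modify $V$ so that it maps to this model, and add the pullback of the effective part to $\Theta$. This changes neither $\rho$ nor $h^0(K_V+M)$, so the ample case applies.
\end{proof}

\subsection{The orbifold base}
The following invariants are due to Campana \cite{Campana04}.

\begin{defn}
Let $f:X\to Y$ be an algebraic fiber space with $\dim Y=k\geq1$. We let $P_m(f)$ be the dimension of the space of rational $m$-canonical forms on $Y$ whose pullback is a regular section of $(\Omega_X^k)^{\otimes m}$. We put $\vol(f)=\limsup k!P_m(f)/m^k$.
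\end{defn}

These are birational invariants of $f$, and $P_m(f)\geq P_m(Y)$. Call a divisor on $X$ {\bf $f$-exceptional} if its image has codimension at least $2$. By flattening and resolution (cf. \cite[7.3]{Viehweg83}), we may replace $f$ by a birational model that is {\bf neat}: $f$ is smooth outside an snc divisor of $Y$, and there is a birational morphism $X\to X_0$ to a smooth projective variety that contracts all $f$-exceptional divisors. On a neat model, put
$$\Delta=\sum_D(1-1/a_D)D,$$
where $a_D$ is the least multiplicity of a component of $f^*D$ dominating the prime divisor $D$.

Along a component of multiplicity $a$, the pullback of a local generator of $\omega_Y$ vanishes to order $a-1$. Regularity of a tensor along the $f$-exceptional divisors is automatic, since it can be tested in codimension one on $X_0$. Therefore
$$P_m(f)=h^0(Y,\lfloor m(K_Y+\Delta)\rfloor),\qquad\vol(f)=\vol(K_Y+\Delta).$$

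The next lemma is a form of the weak positivity theorem of Viehweg and Campana.

\begin{lemma}\label{l-wp}
Let $f$ be neat, let $A$ be an ample divisor on $Y$, and let $m\geq2$ satisfy $P_m(F)>0$. For $s\geq1$ put
$$N_s=K_Y+\Big(1-\frac1s\Big)\Delta-\frac1{ms}A.$$
There are an effective $f$-exceptional divisor $B$ and a $\Q$-divisor $\Theta\geq0$ such that $(m-1)K_X+B\sim_\Q\Theta+(m-1)f^*N_s$ and such that $f_*(\OO_X(mK_X+B)\otimes\J(\Theta))$ has rank $P_m(F)$.
\end{lemma}
\begin{proof}
Let $f_s:X_s\to Y$ be a resolution of the main component of the $s$-fold fiber product of $f$, chosen to be an isomorphism over the locus $Y^\circ$ where $f$ is smooth. By \cite{Viehweg83}, the sheaf $f_{s*}\omega^m_{X_s/Y}$ is weakly positive. Thus, for sufficiently divisible $\beta$, its $\beta$-th reflexive symmetric power twisted by $\beta A$ is generically generated by global sections. Put $l=m\beta$. Each of these sections gives a section $\sigma$ of $lK_{X_s/Y}+\beta f_s^*A$ over the complement of a subset of codimension at least $2$ in $Y$. Restricting to the diagonal over $Y^\circ$, we get a rational section $\bar\sigma$ of $slK_{X/Y}+\beta f^*A$.

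Let $E$ be a component of $f^*D$ of multiplicity $a$ that dominates $D$. Near a general point of $E$, in analytic coordinates,
$$f(x,y_2,\dots,y_k,z)=(x^a,y_2,\dots,y_k).$$
The fiber product is given by $x_1^a=\dots=x_s^a$. Its smooth branch $x_1=\dots=x_s$ contains the diagonal and is an open subset of the normalization of the main component. Thus $\sigma$ is regular on this branch, where it is a holomorphic function times $(x^{1-a}dz^{(1)}\cdots dz^{(s)})^l$. As $x^{1-a}dz$ generates $\omega_{X/Y}$, the order of $\bar\sigma$ along $E$ is at least
$$l(s-1)(a-1)\geq l(s-1)\,a\,(1-1/a_D).$$

So, for some effective $f$-exceptional divisor $B_0$, the sections $\bar\sigma$ span a subsystem $\Lambda$ of $|sl(K_X-f^*N_s)+B_0|$. Let $\mathfrak b$ be the base ideal of $\omega_X^m$ relative to $f$. The general fiber of $f_{s*}\omega_{X_s/Y}^m$ is $H^0(F,mK_F)^{\otimes s}$. Hence the base ideal of $\Lambda$ contains $\mathfrak b^{s\beta}$ over a dense open subset of $Y$.

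Let $\lambda=(m-1)/(sl)<1$, let $C\in\Lambda$ be general, and put $B=\lceil\lambda B_0\rceil$ and $\Theta=\lambda C+B-\lambda B_0$. Over a dense open subset of $Y$ we have $\J(\Theta)\supset\J(\mathfrak b^{(m-1)/m})\supset\mathfrak b$. This gives the assertion about the rank.
\end{proof}

\begin{theorem}\label{t-orb}
Let $f:X\to Y$ be an algebraic fiber space such that $Y$ has maximal Albanese dimension, $\dim Y=k\geq1$ and $\vol(f)>0$. Then for every $m\geq2$,
$$P_m(X)\geq\frac{(m-1)^k}{k!}\vol(f)\,P_m(F)\geq\Big(1-\frac1m\Big)^kP_m(f)\,P_m(F).$$
\end{theorem}
\begin{proof}
We may assume that $f$ is neat and that $P_m(F)>0$. For $s\gg0$ the divisor $N_s$ is big. The divisor $B$ of Lemma \ref{l-wp} is exceptional over $X_0$, so Corollary \ref{c-vol} gives
$$P_m(X)=h^0(mK_X+B)\geq P_m(F)(m-1)^k\vol(N_s)/k!.$$
Letting $s\to\infty$ proves the first inequality.

The second is an inequality of Clifford--Severi type (cf. \cite{Barja15}). Put $L=\lfloor m(K_Y+\Delta)\rfloor$. We must show that $h^0(L)\leq m^k\vol(f)/k!$, and we may assume that $h^0(L)>0$. For general $C\in|L|$,
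$$L-K_Y\sim_\Q\Theta_0:=\tfrac1m\lfloor m\Delta\rfloor+(1-\tfrac1m)C.$$
The coefficients of $\Delta$ have the form $1-1/a$, so $\lfloor m\Delta\rfloor\geq(m-1)\Delta$. Hence $L-K_Y$ is big. Write it, up to $\Q$-linear equivalence, as the sum of an ample $\Q$-divisor and an effective $\Q$-divisor $E$. Put $\Theta=(1-\epsilon)\Theta_0+\epsilon E$ with $0<\epsilon\ll1$. Since $(Y,\Delta+\epsilon E)$ is klt, $\J(\Theta)$ contains the base ideal of $|L|$.

By Nadel vanishing, $h^0(L)=\chi(\OO_Y(L)\otimes\J(\Theta))$. The vanishing also holds on an \'etale cover of degree $n$, so the pullback $L'$ of $L$ satisfies $h^0(L')\geq n\,h^0(L)$. Now take the cover of Lemma \ref{l-fat} for $N=m(K_Y+\Delta)$. The number $h^0(L')$ is the number of values of $\nu$ on the nonzero sections of $L'$, and at a general point these values lie in $\Z^k\cap\Sigma$. Therefore
$$n\,h^0(L)\leq(1+\delta)^k\,n\,m^k\vol(f)/k!,$$
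and we let $\delta\to0$.
\end{proof}

\section{Proofs of Theorems \ref{T-main}, \ref{T-alb} and \ref{T-prod}}
We put $q=q(d)$ and $r(d)=3q$.

\begin{proof}[Proof of Theorem \ref{T-alb}]
We may assume that the Iitaka fibration is an algebraic fiber space $\phi:X\to Z$, with general fiber $\Phi$. Let $a:X\to A$ be the Albanese morphism. By \cite{Kawamata81}, $a(\Phi)$ is a translate of an abelian subvariety $B$, which by rigidity does not depend on $\Phi$. The universal property of the Albanese morphism identifies $\psi:A\to\mathrm{Alb}(Z)$ with the quotient $A\to A/B$. Put $g=\psi\circ a$.

A torsion line bundle $\alpha$ on $A$ either is pulled back from $A/B$ or satisfies $R\psi_*\alpha=0$. So Theorem \ref{t-lps}(2) shows that $g_*\omega_X^m$ is $\mathrm{IT}_0$ for all $m\geq2$.

Let $Z\to T\to A/B$ be the Stein factorization, and let $t\in T$ be very general. Pluricanonical forms on $X$ restrict to pluricanonical forms on $X_t$, and the general fiber of $X_t\to Z_t$ has Kodaira dimension zero. Hence $X_t\to Z_t$ is the Iitaka fibration of $X_t$. Both $X_t$ and this general fiber are mapped by $a$ onto a translate of $B$. By Lemma \ref{l-str}, $X_t$ is birational to a quotient $(F'\times B)/\Gamma$, where
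$$\dim F'=\dim X-\dim T-\dim B=\dim X-\dim a(X)\leq d.$$
By \eqref{e-ring} and Theorem \ref{t-eq}, $|qK_{X_t}|$ defines the Iitaka fibration of $X_t$. In particular $g_*\omega_X^q\neq0$. If $\kappa(X)=0$, then $X_t=X$ and we are done.

In general, it follows that the relative $q$-canonical map of $X$ over $T$ is birationally equivalent to $\phi$. Let $U\subset A/B$ be an affine open set meeting $g(X)$. Its preimage in $T$ is affine, so the ratios of sections of $\omega_X^q$ over $g^{-1}(U)$ generate $\C(Z)$. Thus there is a dense open set $X^\circ\subset g^{-1}(U)$ such that Lemma \ref{l-three} applies, with $L=\omega_X^q$, to all $x,y\in X^\circ$ with $\phi(x)\neq\phi(y)$. So $|3qK_X|$ separates such points. It therefore defines the Iitaka fibration, and so do its positive multiples.
\end{proof}

Now let $f:X\to Y$ be an algebraic fiber space such that $Y$ has maximal Albanese dimension. After birational modifications, we may assume that the Iitaka fibration of $Y$ is an algebraic fiber space $h:Y\to W$. By \cite[Theorem 13]{Kawamata81}, the following hold:
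\begin{enumerate}
\item a general fiber of $h$ is birational to an abelian variety, which maps isogenously onto a translate of a fixed abelian subvariety $B\subset\mathrm{Alb}(Y)$;
\item $W$ maps generically finitely to $\mathrm{Alb}(Y)/B$;
\item some \'etale cover of $Y$ is birational to $\tilde B\times\tilde W$, where $\tilde B$ is isogenous to $B$, and $\tilde W$ is smooth, of general type and generically finite over $W$.
\end{enumerate}
Let $X_w$ be a general fiber of $h\circ f$.

\begin{lemma}\label{l-red}
For all $m\geq2$, we have
$$P_m(X)\geq(1-1/m)^{\kappa(Y)}P_m(Y)P_m(X_w).$$
\end{lemma}
\begin{proof}
If $\kappa(Y)=0$, then $X_w=X$ and $P_m(Y)=1$. So assume that $\kappa(Y)>0$. Let $\theta$ be the pullback to $Y$ of a holomorphic form of degree $\dim B$ on $\mathrm{Alb}(Y)$ that does not vanish on $B$. By (1), every $m$-canonical form on $Y$ can be written as $h^*\eta\wedge\theta^m$, where $\eta$ is a rational $m$-canonical form on $W$.

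Pulling back to $\tilde B\times\tilde W$, we see that $\eta$ becomes regular on $\tilde W$. So $h^*\eta$ is regular on an \'etale cover of $Y$, and hence on $Y$. This shows that $P_m(h\circ f)\geq P_m(Y)$ for all $m$, and in particular that $\vol(h\circ f)>0$. By (2), we may apply Theorem \ref{t-orb} to $h\circ f$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
The map $X\to\mathrm{Alb}(Y)$ factors through the Albanese morphism $a$ of $X$, so $\dim X-\dim a(X)\leq\dim F\leq d$. By \cite{CH11}, $\kappa(X)\geq\kappa(Y)+\kappa(F)\geq0$. Thus Theorem \ref{T-alb} gives the first part.

Apply the first part to $X_w\to Y_w$. It shows that $H^0(X_w,rK_{X_w})$ contains $\kappa(F)+1$ algebraically independent elements. Their monomials of degree $m/r$ give
$$P_m(X_w)\geq\binom{m/r+\kappa(F)}{\kappa(F)}.$$
The second part now follows from Lemma \ref{l-red}.
\end{proof}

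\begin{proof}[Proof of Theorem \ref{T-prod}]
If $Y$ is of general type, this is Lemma \ref{l-red}. In general, birational smooth projective varieties have the same \'etale covers, so by (3) we may assume that $Y=B\times W$ with $W$ of general type. Fix a general point $w\in W$. Let $B'\to B$ be the isogeny given by Theorem \ref{t-lps}(1) for $X_w\to B$, and put $Y'=B'\times W$. For every $m$, the direct image of $\omega^m_{X'_w}$ on $B'$ is globally generated of rank $P_m(F)$. Hence $P_m(X'_w)\geq P_m(F)$. We conclude by applying Lemma \ref{l-red} to $X'\to Y'$.
\end{proof}

We end with three examples that limit possible improvements.

\begin{example}
In Theorem \ref{T-main}, it is not enough that an \'etale cover of $Y$ has maximal Albanese dimension. Let $p$ be an odd prime and let $J$ be the Jacobian of the curve $y^2=x^p+1$. The automorphism $x\mapsto\zeta_px$ multiplies the volume form of $J$ by $\zeta_p^{(p^2-1)/8}$, which is a primitive $p$-th root of unity. Let $\Z/p$ act also on an elliptic curve $E$ by translations, and put $X=Y=(J\times E)/(\Z/p)$. Then $F$ is a point, and $P_m(X)\neq0$ only if $p$ divides $m$. Viewing the same varieties as fiber spaces over an elliptic curve shows that $r(d)$ cannot be independent of $d$.
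\end{example}

For the other two examples we need a suitable fiber. Fix $m,n\geq2$ and a primitive $mn$-th root of unity $\xi$. Let $V\subset\mathbb P^{mn-1}$ be the Fermat hypersurface of degree $mn$. Let $\gamma$ act on $V$ by $x_0\mapsto\xi x_0$, and on an elliptic curve $E$ by a translation of order $mn$. Put $F_{m,n}=(V\times E)/\langle\gamma^n\rangle$. Then $P_m(F_{m,n})=1$. The group $\Z/n$ acts freely on $F_{m,n}$, and $\gamma$ multiplies its $m$-canonical form by the primitive $n$-th root of unity $\xi^m$.

\begin{example}
Both inequalities in Theorem \ref{t-orb} are optimal for all $m\geq2$ and $k\geq1$. Let $L$ be an ample divisor on an abelian variety $A$ of dimension $k$. Let $\pi:C\to A$ be the cyclic cover of degree $m$ branched along a smooth divisor $D\in|mL|$. Then
$$\pi_*\omega_C^m=\bigoplus_{j=0}^{m-1}\OO_A\big((m(m-1)-j)L\big),$$
and a suitable generator of the covering group acts on the $j$-th summand by $\xi^{mj}$. Take $F=F_{m,m}$ and
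$$f:X=(C\times F)/(\Z/m)\to A.$$
Only $j=m-1$ contributes invariant forms, so $P_m(X)=(m-1)^{2k}\chi(L)$. The fiber space $f$ is neat, with $\Delta=(1-1/m)D$. So $\vol(f)=k!(m-1)^k\chi(L)$ and $P_m(f)=m^k(m-1)^k\chi(L)$. Equality holds throughout.
\end{example}

\begin{example}\label{x-plain}
The inequality $P_m(X)\geq P_m(Y)P_m(F)$ can fail on every \'etale cover. Let $k\geq2$ be even. For $i=1,2$, let $C_i$ be a double cover of an abelian variety of dimension $k/2$, branched along a smooth member of an ample system $|2L_i|$. Then $H^0(C_i,mK_{C_i})$ is the sum of $H^0(mL_i)$ and $H^0((m-1)L_i)$, on which the involution acts by $(-1)^m$ and $(-1)^{m-1}$.

The quotient of $C_1\times C_2$ by the diagonal involution has canonical singularities. Let $Y$ be a resolution of it; then $Y$ is of general type and has maximal Albanese dimension. Let $F=F_{m,2}$, and let $X\to Y$ be a smooth model of $(C_1\times C_2\times F)/(\Z/2)$. With $\chi=\chi(L_1)\chi(L_2)$, we have
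$$P_m(Y)=\big(m^k+(m-1)^k\big)\chi,\qquad P_m(X)=2\big(m(m-1)\big)^{k/2}\chi.$$
By Kodaira vanishing on the \'etale covers of $C_1\times C_2$, an \'etale base change multiplies both numbers by its degree. So on every such cover,
$$\frac{P_m(X')}{P_m(Y')P_m(F)}=\frac{2(m(m-1))^{k/2}}{m^k+(m-1)^k}<\min\Big\{1,\ 2\Big(1-\frac1m\Big)^{k/2}\Big\}.$$
We do not know whether this ratio is the best constant in Theorem \ref{T-prod} for even $\kappa(Y)=k$.
\end{example}

\end{document}
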